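\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\cB}{\overline{B}}
\newcommand{\Hdim}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Quasisymmetric charts from labeled triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wildrick's theorem that a locally Ahlfors $2$-regular and locally linearly locally contractible metric surface has quasisymmetric charts, with control on their size and distortion. The proof uses classical uniformization of polyhedral spheres. It requires neither the Bonk--Kleiner theorem nor any other uniformization theorem for metric spaces.
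\end{abstract}

\section{Introduction}

Quasisymmetric charts play the role for a metric surface that isothermal coordinates play for a Riemannian one. Bonk and Kleiner \cite{BK} showed that an Ahlfors $2$-regular, linearly locally contractible $2$-sphere is quasisymmetrically equivalent to the round sphere. Wildrick \cite{W} deduced a local version, which has since been used to uniformize surfaces of higher genus \cite{GW}. In this paper we prove the local version directly. The terminology is explained in Section \ref{defs}.

\begin{theorem}[Wildrick]\label{main}
If a metric surface $(X,d)$ is proper, locally Ahlfors $2$-regular, and locally linearly locally contractible, then every point of $X$ lies in an open set that is quasisymmetrically equivalent to the unit disk.
\end{theorem}

We also obtain the full quantitative statement \cite[Theorem 4.1]{W}; see Theorem \ref{quant}.

The original proof establishes local quasiconvexity, surrounds the given point by a chord-arc loop, and shows that the enclosed domain is Ahlfors regular and linearly locally connected. It then glues two copies of this domain and applies the Bonk--Kleiner theorem. Other ways to parametrize metric surfaces are now available. They rest on harmonic functions on metric surfaces \cite{R}, on Plateau's problem in metric spaces \cite{LW,MW}, or on polyhedral approximation with control of Hausdorff measure \cite{NR1,NR2}; see the survey \cite{N}. Each involves a substantial existence theorem, and we use none of them. In particular, we never need a rectifiable curve or a Sobolev map in $X$.

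The proof runs as follows. Fix a small $\ep>0$ and take any sufficiently fine triangulation near the given point. We label its vertices by nearby points of an $\ep$-net, so that the vertices with a given label form a connected set. There is no bound on the number of triangles, but by planarity any three distinct labels occur together on at most two of them. We give an edge length $1$ if its ends have different labels, and a tiny length otherwise. In the resulting polyhedral metric only the triangles with three labels matter, and counting them shows that balls of $X$ have cutoff functions of bounded energy. By a length--area estimate, the conformal parametrization of this polyhedral surface is weakly quasisymmetric into $X$, up to an error of order $\ep$. We then let $\ep\to0$.

The plan of approximating, uniformizing, and passing to a limit is that of Bonk and Kleiner. They work with circle packings, but point out that one could instead uniformize a surface made of equilateral triangles. Classical uniformization is also the source of the maps in the work of Semmes \cite{S} on smooth surfaces and of Ntalampekos and Romney \cite{NR1,NR2}, who are closest to our approach. The passage from capacity bounds to weak quasisymmetry follows Heinonen and Koskela \cite[Section 4]{HK}. Replacing a cover of a planar graph by disjoint connected sets is a familiar device in graph theory; see Davies \cite{D} for a much deeper result, in which the overlap is unbounded. The step that appears to be new is the use of labels and short edges, which makes it unnecessary to construct a triangulation of controlled geometry.

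\section{Notation, definitions and preliminary results}\label{defs}

\subsection{Metric surfaces}

Open and closed balls in $(X,d)$ are written $B(x,r)$ and $\cB(x,r)$. The space is \emph{proper} if its closed balls are compact. It is a \emph{metric surface} if it is a topological $2$-manifold without boundary. A set is \emph{$t$-separated} if its distinct points are at distance at least $t$. We write $\disk$ for the open unit disk in $\C$, and $\Hdim^2$ for Hausdorff $2$-measure.

\begin{definition}
The space $X$ is \emph{locally Ahlfors $2$-regular} if to each compact $K\subseteq X$ there correspond $C_K\ge1$ and $R_K>0$ with
\[
C_K^{-1}r^2\le\Hdim^2(\cB(x,r))\le C_Kr^2\qquad (x\in K,\ 0<r\le R_K).
\]
It is \emph{locally linearly locally contractible} if to each compact $K$ there correspond $\Lambda_K\ge1$ and $R_K>0$ such that the inclusion $B(x,r)\to B(x,\Lambda_Kr)$ is null-homotopic whenever $x\in K$ and $0<r\le R_K$.
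\end{definition}

When both conditions hold we use a single radius $R_K$. The image of such a null-homotopy is a path-connected set lying between $B(x,r)$ and $B(x,\Lambda_Kr)$.

Ahlfors regularity will be used only through the following property.

\begin{definition}
A metric space has \emph{packing constant} $D\ge1$ if, for all $0<t\le r$, each $t$-separated subset of diameter at most $r$ has at most $D(r/t)^2$ points.
\end{definition}

\subsection{Polyhedral spheres}

All triangulations are finite and simplicial, and triangles are closed. A set of vertices is \emph{connected} if it spans a connected subgraph of the $1$-skeleton.

Suppose that each triangle of a triangulation of $\sphere$ is given the metric of a Euclidean triangle, and that these metrics agree on common edges. We call the result a \emph{polyhedral sphere}. A function $u$ is \emph{piecewise affine} if it is affine on each triangle, and its \emph{energy} is
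\[
\En(u)=\sum_T\int_T|\nabla u|^2 .
\]
A polyhedral sphere is a Riemann surface \cite[Section 2.5.1]{NR1}. Away from the vertices the charts are the orientation-preserving local isometries into $\C$, and at a vertex of cone angle $\theta$ one uses the power map with exponent $2\pi/\theta$. The classical uniformization theorem \cite[Theorem 15.12]{M} therefore gives the following.

\begin{theorem}[Koebe--Poincar\'e]\label{unif}
Every polyhedral sphere is the image of $\C\cup\{\infty\}$ under a conformal homeomorphism $g$.
\end{theorem}

If $u$ is piecewise affine, then $u\circ g$ is locally Lipschitz off a finite set, and conformal invariance of the Dirichlet integral gives
\begin{equation}\label{invariance}
\int_\C|\nabla(u\circ g)|^2=\En(u).
\end{equation}

\subsection{Quasisymmetric mappings}

\begin{definition}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f\colon(Y,d)\to(Y',d')$ is \emph{$\eta$-quasisymmetric} if
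\[
\frac{d'(f(a),f(b))}{d'(f(a),f(c))}\le\eta\left(\frac{d(a,b)}{d(a,c)}\right)
\]
whenever $a,b,c\in Y$ are distinct. Two spaces are \emph{quasisymmetrically equivalent} if there is such a map from one onto the other.
\end{definition}

The inverse of $f$ is then quasisymmetric, with distortion function $1/\eta^{-1}(1/t)$. The next lemma is a case of a criterion going back to Tukia and V\"ais\"al\"a \cite{TV}; see \cite[Theorem 10.19]{H}. We include the proof because we cannot assume that the map is continuous or injective.

\begin{lemma}\label{weak}
Let $(Y,d)$ have packing constant $D$, and let $H\ge1$. Suppose that $g\colon\cdisk\to Y$ is a non-constant map such that
\begin{equation}\label{wqs}
|a-b|\le|a-c|\quad\Longrightarrow\quad d(g(a),g(b))\le H\,d(g(a),g(c)).
\end{equation}
Then $g$ is an $\eta$-quasisymmetric embedding, with $\eta$ depending only on $D$ and $H$.
\end{lemma}

\begin{proof}
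Let $a\ne c$, and let $n$ be a positive integer. If $|a-b|\le n|a-c|$, divide the segment $[a,b]$ into $n$ equal parts. Use \eqref{wqs} to compare the first part with $[a,c]$, and each later part with the one before it. Summing gives
\begin{equation}\label{growth}
d(g(a),g(b))\le nH^n\,d(g(a),g(c)).
\end{equation}
In particular $g(a)=g(c)$ would force $g$ to be constant, so $g$ is injective.

Now suppose that $0<|a-b|\le2^{-n}|a-c|$, and set $c_k=a+2^{-k}(c-a)$ for $1\le k\le n$. If $j<k$, then $|a-b|\le|a-c_k|\le|c_k-c_j|$, and so
\[
d(g(a),g(b))\le H\,d(g(a),g(c_k))\le H^2\,d(g(c_k),g(c_j)).
\]
Thus the $n$ points $g(c_k)$ are $t$-separated with $t=d(g(a),g(b))/H^2$. By \eqref{wqs}, they form a set of diameter at most $r=2H\,d(g(a),g(c))$, and $t\le r$. Hence $n\le D(r/t)^2$, that is,
\begin{equation}\label{decay}
d(g(a),g(b))\le2H^3\sqrt{D/n}\;d(g(a),g(c)).
\end{equation}
By \eqref{growth} and \eqref{decay}, the ratio $d(g(a),g(b))/d(g(a),g(c))$ is bounded by a finite non-decreasing function of $|a-b|/|a-c|$ that tends to $0$ at $0$ and depends only on $D$ and $H$. Such a function lies below a homeomorphism $\eta$ of $[0,\infty)$. This bound makes $g$ continuous, and so $g$ is an embedding by compactness.
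\end{proof}

\section{Local uniformization}

Theorem \ref{main} follows from the next statement, on taking $K$ to be a closed ball about the given point.

\begin{theorem}\label{quant}
Let $(X,d)$ be as in Theorem \ref{main}, and let $K\subseteq X$ be compact, with associated constants $C_K$, $\Lambda_K$ and $R_K$. Suppose that $0<R_0\le R_K$ and $B(z,R_0)\subseteq K$. Then for every $0<R\le R_0/16$ there is an open set $\Omega$ such that
\begin{itemize}
\item[(i)] $B(z,R/A)\subseteq\Omega\subseteq B(z,AR)$,
\item[(ii)] there is an $\eta$-quasisymmetric homeomorphism $f\colon\Omega\to\disk$ with $f(z)=0$.
\end{itemize}
The constant $A\ge1$ and the function $\eta$ depend only on $C_K$ and $\Lambda_K$.
\end{theorem}

Rescaling the metric does not change $C_K$ or $\Lambda_K$, so we assume from now on that $R=1$. Then $R_K\ge16$ and $B(z,16)\subseteq K$. We write
\[
U=B(z,6),\qquad\Lambda=\Lambda_K,\qquad D=16C_K^2,
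\]
and refer to $D$ and $\Lambda$ as \emph{the data}.

\subsection{A planar neighborhood}

\begin{lemma}\label{planar}
The ball $U$ has packing constant $D$, and it is homeomorphic to an open subset of $\sphere$ other than $\sphere$ itself.
\end{lemma}

\begin{proof}
Let $S\subseteq U$ be $t$-separated with at least two points, and let $r=\diam S\in[t,12]$. The balls $\cB(p,t/3)$, $p\in S$, are disjoint. They lie in a closed ball of radius $4r/3\le16$ centered at a point of $S$. Comparing measures gives $\card S\le16C_K^2(r/t)^2$.

The ball $U$ contracts to a point within the component $X_0$ of $X$ containing $z$. By the homotopy lifting property, the inclusion $U\to X_0$ lifts to the universal cover of $X_0$. This cover is a simply connected surface, hence a plane or a sphere. The lift is a continuous section of a covering map over an open set, so it is an open embedding. If its image were a whole sphere, then $U$ would be compact as well as open. Then $X_0=U$ would be a contractible sphere, which is impossible.
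\end{proof}

We now identify $U$ with such a subset of $\sphere$. Balls, distances and diameters in $U$ always refer to $d$. Since $X$ is proper, $\cB(z,5)$ is a compact subset of $U$, and so it is closed in $\sphere$.

\subsection{Labeled triangulations}

Given a triangulation with vertex set $V$ and a map $\ell\colon V\to V$, we call $\ell(v)$ the \emph{label} of $v$. The labels of a triangle are the labels of its vertices.

\begin{proposition}\label{labels}
There is a constant $M\ge1$, depending only on the data, with the following property. For each $0<\ep\le1/(2\Lambda)$ there are a triangulation of $\sphere$, with vertex set $V$, and a map $\ell\colon V\to V$ such that
\begin{itemize}
\item[(i)] the set $\ell(V)\cap B(z,4)$ is $\ep$-separated,
\item[(ii)] if $p$ is a label of a triangle $T$ and $T\cup\{p\}$ meets $B(z,4)$, then $T\cup\{p\}\subseteq U$ and $d(y,p)<M\ep$ for all $y\in T$,
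\item[(iii)] any three distinct labels occur together on at most two triangles.
\end{itemize}
\end{proposition}

\begin{proof}
By the Lebesgue number lemma, we may choose the triangulation so fine that each triangle meeting $\cB(z,5)$ lies in $U$ and has diameter less than $\ep$. Let $P$ be a maximal $\ep$-separated subset of $V\cap B(z,4)$.

For $p\in P$, choose a connected set $E_p$ with $B(p,\ep)\subseteq E_p\subseteq B(p,\Lambda\ep)$. Let $G_p$ be the set of vertices of the triangles that meet $E_p$. Triangles with no common vertex are disjoint, so the connectedness of $E_p$ implies that of $G_p$. Moreover,
\[
V\cap B(p,\ep)\subseteq G_p\subseteq B(p,2\Lambda\ep)\subseteq B(z,5).
\]
In particular, the sets $G_p$ cover $V\cap B(z,4)$. If $G_q$ meets $G_p$, then $q\in B(p,4\Lambda\ep)$. By the packing bound there are at most $N=\lfloor64\Lambda^2D\rfloor$ such points $q$, including $p$. A greedy coloring therefore divides $P$ into classes $P_1,\dots,P_N$ such that, for each $k$, the sets $G_p$ with $p\in P_k$ are pairwise disjoint.

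Start by setting $\ell(p)=p$ for $p\in P$. We extend $\ell$ in $N$ rounds, never changing a label once it is assigned. In round $k$ we do the following for each $p\in P_k$. As long as $G_p$ has an unlabeled vertex, choose one that is adjacent to a labeled vertex of $G_p$, and give it the label of that neighbor. This is possible because $G_p$ is connected and contains $p$. Each step keeps the fibers of $\ell$ connected.

The sets treated in a single round are disjoint. Hence a label assigned in $G_p$ during that round was already carried by some vertex of $G_p$ when the round began. As $\diam G_p\le4\Lambda\ep$, induction shows that
\begin{equation}\label{drift}
d(v,\ell(v))\le4\Lambda k\ep
\end{equation}
for every vertex $v$ labeled by the end of round $k$. After the last round, set $\ell(v)=v$ for the remaining vertices. These lie outside $B(z,4)$, so (i) holds, and all fibers of $\ell$ are still connected.

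To prove (ii), let $p=\ell(v)$, where $v$ is a vertex of $T$. If $p\in P$, then $v\in B(z,5)$ and \eqref{drift} holds with $k=N$. Otherwise $p=v\in T$, so $T$ meets $B(z,4)$. In both cases $T\subseteq U$ and $\diam T<\ep$, and (ii) follows with $M=4\Lambda N+1$.

Finally, suppose that three triangles carry the same three distinct labels. Add to the $1$-skeleton a vertex inside each of these triangles, joined to its three corners. The resulting graph is planar. Contracting the three connected fibers exhibits $K_{3,3}$ as a minor of it, which is impossible. This proves (iii).
\end{proof}

\subsection{Cutoff functions}

Fix $0<\ep\le1/(2\Lambda)$ and a labeled triangulation as in Proposition \ref{labels}. Let $\delta$ be the reciprocal of the number of triangles. Give an edge length $\delta$ if its ends have the same label, and length $1$ otherwise. A triangle with one, two, or three distinct labels then has side lengths
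\[
(\delta,\delta,\delta),\qquad(1,1,\delta),\qquad\text{or}\qquad(1,1,1),
\]
respectively. Giving each triangle the corresponding Euclidean metric makes $\sphere$ a polyhedral sphere. This metric is used only to define energy and conformality.

\begin{lemma}\label{cutoff}
There is a constant $C\geq 1$, depending only on the data, with the following property. If $x\in\cB(z,1)$ and $M\ep\le r\le1/2$, then there is a piecewise affine function $u\colon\sphere\to[0,1]$ with
\[
u=1\ \text{on }B(x,r),\qquad u=0\ \text{off }B(x,4r),\qquad\En(u)\le C.
\]
\end{lemma}

\begin{proof}
Set $\phi(y)=\max\{0,\min\{1,3-d(x,y)/r\}\}$ for $y\in U$, and $\phi=0$ off $U$. Let $u$ be the piecewise affine function with $u(v)=\phi(\ell(v))$ at each vertex $v$. By Proposition \ref{labels}(ii), a triangle meeting $B(x,r)$ has all its labels in $B(x,2r)$. So $u=1$ on $B(x,r)$.

Call a triangle $T$ \emph{active} if $u$ does not vanish identically on it. An active triangle has a label $p\in B(x,3r)$. By Proposition \ref{labels}(ii), $T\subseteq B(x,4r)$, and so $u=0$ off $B(x,4r)$. By the same property, the labels of $T$ are at distance less than $2M\ep$ from one another. They therefore lie in
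\[
B(p,2M\ep)\subseteq B(x,5r)\subseteq B(z,4),
\]
and the oscillation of $u$ on $T$ is at most $\omega=2M\ep/r$.

We now estimate the energy. On a triangle with one label, $u$ is constant. On a triangle with two labels, $u$ is constant along the short side. If $h\ge1/2$ is the height over that side, then $|\nabla u|\le1/h$ and the area is $\delta h/2$. The energy of such a triangle is thus at most $\delta$, and together they contribute at most $1$.

A triangle with three labels has area $\sqrt3/4$ and width at least $\sqrt3/2$ in every direction. If it is active, then $|\nabla u|\le2\omega/\sqrt3$ on it, so it contributes at most $\omega^2$. We count these triangles using Proposition \ref{labels}(i) and the packing bound. There are at most $36D(r/\ep)^2$ choices for the label $p\in B(x,3r)$, and then at most $16DM^2$ choices for each of the other two labels. By Proposition \ref{labels}(iii), each choice accounts for at most two triangles. Hence
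\[
\En(u)\le1+2\cdot36D\left(\frac r\ep\right)^2(16DM^2)^2\left(\frac{2M\ep}{r}\right)^2\le10^5D^3M^6.\qedhere
\]
\end{proof}

\subsection{Approximate quasisymmetry}

\begin{proposition}\label{approx}
There is a constant $H\geq2$, depending only on the data, such that for each $0<\ep\le1/(2\Lambda)$ there is a map $g\colon\cdisk\to\cB(z,1)$ satisfying
\begin{equation}\label{norm}
g(0)=z,\qquad d(z,g(1))=1,
\end{equation}
and, for all $a,b,c\in\cdisk$,
\begin{equation}\label{awqs}
|a-b|\le|a-c|\quad\Longrightarrow\quad d(g(a),g(b))\le H\bigl(d(g(a),g(c))+\ep\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{unif} to the polyhedral sphere constructed above. After a M\"obius transformation, we may assume that $g(\infty)\notin U$ and $g(0)=z$. Then $g^{-1}(B(z,1))$ is a bounded open neighborhood of $0$ in $\C$. After a rotation and a dilation, $1$ is a point of its complement nearest to $0$. This gives $g(\cdisk)\subseteq\cB(z,1)$ and \eqref{norm}.

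We first prove \eqref{awqs} when $[a,b]$ is a shortest side, that is, when
\begin{equation}\label{shortest}
|a-b|\le\min\{|a-c|,|b-c|\}.
\end{equation}
We may assume that $a\ne b$. Let $w=(a+b)/2$ and $\rho=|a-b|/2$. By the parallelogram law,
\[
|c-w|^2=\tfrac12\bigl(|c-a|^2+|c-b|^2\bigr)-\rho^2\ge3\rho^2.
\]
So for $\rho<t<\sqrt3\rho$, the circle $\gamma_t$ of radius $t$ about $w$ has $a$ and $b$ inside it and $c$ outside it. Set
\[
x=g(a),\qquad r=\Lambda\bigl(d(x,g(c))+M\ep\bigr),\qquad s=d(x,g(b))/\Lambda\le2.
\]
Suppose that $4^nr\le s$ for some integer $n\ge1$. We will show that $n<12C$.

We claim that each curve $g(\gamma_t)$ meets both $B(x,r)$ and $\sphere\setminus B(x,s)$. Since $g(c)\in B(x,r/\Lambda)$, some path in $B(x,r)$ joins $g(a)$ to $g(c)$. Its preimage under $g$ must cross $\gamma_t$, which gives the first assertion. For the second, note that $B(x,s)$ contracts inside $B(x,\Lambda s)$. This ball lies in $U$ and contains neither $g(b)$ nor $g(\infty)$. If $g(\gamma_t)$ were contained in $B(x,s)$, then $\gamma_t$ would be null-homotopic in $\C\setminus\{b\}$. But $\gamma_t$ winds around $b$, and the claim follows.

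For $0\le k<n$ we have $M\ep\le4^kr\le1/2$. Let $u_k$ be the function that Lemma \ref{cutoff} provides for the center $x$ and radius $4^kr$, and let $u=u_0+\dots+u_{n-1}$. Then $u=n$ on $B(x,r)$ and $u=0$ off $B(x,s)$. If $u_k$ is not constant on a triangle, then $0<u_k<1$ in its interior, which therefore lies in $B(x,4^{k+1}r)\setminus B(x,4^kr)$. These annuli are disjoint, so at most one $u_k$ is non-constant on each triangle. Thus $\En(u)\le nC$.

By the claim, $u\circ g$ takes both of the values $0$ and $n$ on each $\gamma_t$. For almost every $t\in(\rho,\sqrt3\rho)$, the Cauchy--Schwarz inequality then gives
\[
n^2\le\left(\int_{\gamma_t}|\nabla(u\circ g)|\right)^2\le2\pi t\int_{\gamma_t}|\nabla(u\circ g)|^2.
\]
Dividing by $2\pi t$, integrating in $t$, and using \eqref{invariance}, we obtain
\[
\frac{n^2\log3}{4\pi}\le\En(u)\le nC.
\]
Hence $n<12C$. It follows that $s<4^{\lceil12C\rceil}r$. So under the assumption \eqref{shortest}, the estimate in \eqref{awqs} holds with the constant $H_0=4^{\lceil12C\rceil}\Lambda^2M$.

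In the remaining case, $|b-c|<|a-b|\le|a-c|$. Then \eqref{shortest} holds with $a$ and $c$ exchanged, so
\[
d(g(c),g(b))\le H_0\bigl(d(g(a),g(c))+\ep\bigr).
\]
The triangle inequality now gives \eqref{awqs} with $H=H_0+1$.
\end{proof}

\subsection{The proof of Theorem \ref{quant}}

\begin{proof}[Proof of Theorem \ref{quant}]
By Tychonoff's theorem, the set of all maps $\cdisk\to\cB(z,1)$ is compact in the topology of pointwise convergence. For each $\ep$, the maps satisfying \eqref{norm} and \eqref{awqs} form a closed subset. These subsets decrease as $\ep\to0$, and they are non-empty by Proposition \ref{approx}. So they have a common element $g$, which satisfies \eqref{norm} and \eqref{wqs}. By \eqref{norm}, $g$ is not constant. Lemmas \ref{weak} and \ref{planar} show that $g$ is a quasisymmetric embedding, with distortion depending only on the data.

Set $\Omega=g(\disk)$ and $f=(g|_{\disk})^{-1}$. Then (ii) holds. By invariance of domain, $\Omega$ is open. Since $g(\cdisk)$ is compact, the boundary of $\Omega$ lies in $g(\partial\disk)$. For $|\zeta|=1$, \eqref{wqs} and \eqref{norm} give
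\[
1=d(z,g(1))\le H\,d(z,g(\zeta)),
\]
so $B(z,1/H)$ does not meet the boundary of $\Omega$. Every point of $B(z,1/(\Lambda H))$ can be joined to $z\in\Omega$ by a path in $B(z,1/H)$, and hence belongs to $\Omega$. Thus
\[
B\bigl(z,1/(\Lambda H)\bigr)\subseteq\Omega\subseteq\cB(z,1),
\]
and (i) holds with $A=\Lambda H$.
\end{proof}

\end{document}
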